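\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\undim}{\underline{dim}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\bg}{{\boldsymbol\gamma}}
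\newcommand{\bd}{{\boldsymbol\delta}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\brk}[1]{\langle #1\rangle}

\title{Virtual stability for filtered modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20; 14L24, 17B10}

\begin{document}

\begin{abstract}
We extend the virtual stability theorem of Igusa, Orr, Todorov and Weyman from real Schur roots to all dimension vectors, and further to modules with a filtration of prescribed type, over any finite dimensional hereditary algebra. The extension holds over every infinite field. Over a finite field it holds for all large multiples of the virtual dimension vector, and we show that multiples cannot always be avoided. As an application, we prove that the refined Littlewood--Richardson coefficients of Kushwaha, Raghavan and Viswanath are saturated for every permutation.
\end{abstract}

\maketitle

\section*{Introduction}

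Semi-invariants translate semistability of quiver representations into the vanishing of $\Hom$ and $\Ext$ \cite{S91}, \cite{King}, \cite{DW}. Igusa, Orr, Todorov and Weyman extended this dictionary to dimension vectors with negative entries \cite{IOTW1} and then, for real Schur roots, to all finite dimensional hereditary algebras \cite{IOTW}. In this paper we remove the restriction to real Schur roots. We also allow the module to carry a prescribed filtration, which gives new results already for quivers over $\CC$.

Let $\Lambda$ be a finite dimensional hereditary algebra over a field $K$, with $n$ simple modules and Euler form $\brk{\cdot,\cdot}$. A \emph{presentation} is a map $f:P^-\to P^+$ of projective modules. Its dimension vector is $\alpha=\undim P^+-\undim P^-\in\ZZ^n$. We call $f$ \emph{orthogonal} to a module $M$ if
\[
f^*_M:\Hom_\Lambda(P^+,M)\to\Hom_\Lambda(P^-,M)
\]
is an isomorphism, that is, if the determinantal semi-invariant $\sigma_M$ is defined and nonzero at $f$. The Virtual Stability Theorem \cite[Theorem 3.1.1]{IOTW} concerns the exceptional module $M_\beta$ of a real Schur root $\beta$. It says that some presentation of dimension $\alpha$ is orthogonal to $M_\beta$ if and only if $\brk{\alpha,\beta}=0$ and $\brk{\alpha,\beta'}\le0$ for all real Schur subroots $\beta'$ of $\beta$.

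We replace $\beta$ by an arbitrary sequence $\bb=(\beta^1,\dots,\beta^r)$ in $\NN^n$, with sum $\beta$. A \emph{filtered module of type $\bb$} is a module $M$ with submodules $0=M^0\subseteq\dots\subseteq M^r=M$ such that $\undim M^k/M^{k-1}=\beta^k$. For $r=1$ this is just a module of dimension $\beta$. For $r\ge2$ the existence of such a filtration can force $M$ to be very special among modules of dimension $\beta$. There is a generic filtered module of type $\bb$, defined over a rational function field, and we write $\gamma\subseteq\bb$ if it has a submodule of dimension $\gamma$ (Definition \ref{def:generic}). Our first result computes a generic $\Hom$.

\begin{thmx}[Generic Hom Theorem \ref{thm:hom}]
Let $K$ be infinite and $\undim P^+-\undim P^-=\alpha$. The minimum of $\dim_K\ker f_M^*$, over all $f:P^-\to P^+$ and all filtered modules $M$ of type $\bb$, is $\max_{\gamma\subseteq\bb}\brk{\alpha,\gamma}$.
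\end{thmx}

In Section \ref{sec:vst} we deduce the main theorem.

\begin{thmx}[Virtual Stability Theorem \ref{thm:main}]
Let $K$ be any field and $\bb$ any type. Let $D^{ss}_\ZZ(\bb)$ be the set of $\alpha\in\ZZ^n$ with $\brk{\alpha,\beta}=0$ and $\brk{\alpha,\gamma}\le0$ for all $\gamma\subseteq\bb$.
\begin{enumerate}
\item[(a)] A vector $\alpha$ lies in $D^{ss}_\ZZ(\bb)$ if and only if some filtered module of type $\bb$ is orthogonal to presentations of dimension $m\alpha$ for all large $m$.
\item[(b)] If $K$ is infinite, or larger than a constant depending only on the Euler form and $\beta$, there is one filtered module $M_\bb$ of type $\bb$ such that $D^{ss}_\ZZ(\bb)$ is exactly the set of dimension vectors of presentations orthogonal to $M_\bb$.
\item[(c)] Over every finite field there are $\Lambda$, $\bb$ and $\alpha\in D^{ss}_\ZZ(\bb)$ such that no presentation of dimension $\alpha$ is orthogonal to a filtered module of type $\bb$.
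\end{enumerate}
\end{thmx}

Thus the theorem holds for all $\Lambda$ and $\bb$, without multiples, exactly when $K$ is infinite. For rigid modules no multiples are needed over any field, and this recovers the theorem of \cite{IOTW} (Corollary \ref{cor:rigid}). One question remains open: we do not know whether (c) can occur with $r=1$. The single module of (b) can fail to exist over any finite field even when $r=1$ (Example \ref{eg:single}).

In Section \ref{sec:euler} we show, by an explicit recursion, that $D^{ss}_\ZZ(\bb)$ depends only on the Euler form. In Section \ref{sec:LR} we apply the main theorem to the multiplicity $c_{\lambda\mu}^\nu(w)$ of $V(\nu)$ in the Kostant--Kumar submodule of $V(\lambda)\otimes V(\mu)$ attached to a permutation $w$.

\begin{thmx}[Saturation Theorem \ref{thm:LR}]
Let $\lambda,\mu,\nu$ be dominant weights of $SL_d(\CC)$ with $\lambda+\mu-\nu$ in the root lattice, and let $w\in S_d$ be arbitrary. If $c_{k\lambda,k\mu}^{k\nu}(w)>0$ for some $k\ge1$, then $c_{\lambda\mu}^\nu(w)>0$.
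\end{thmx}

For the longest permutation this is the theorem of Knutson and Tao \cite{KT}. Kushwaha, Raghavan and Viswanath \cite{KRV} proved it for permutations avoiding $312$ or $231$ and for commuting products of these.

For $r=1$ and $K$ algebraically closed, the first two theorems are due to Schofield \cite{S92}, with \cite{CB1} in positive characteristic, and to \cite{King}, \cite{DW}, \cite{IOTW1}. The general case $r=1$ does not reduce to this one by extending scalars, since $\Lambda\otimes_K\overline K$ need not be hereditary. For a single module over an algebraically closed field, the analogous statements are known after passing to a multiple of $\alpha$ \cite{CB2}, \cite{Fei}, \cite{AI}, \cite{BDF}. A multiple can be necessary there: a basis of the alternating $3\times3$ matrices defines a semistable module for the quiver with three parallel arrows, yet all linear combinations of these matrices are singular. Families of filtered representations were studied in \cite{Re}, \cite{Wolf}, \cite{Fei2}, but we know of no earlier form of the above theorems for $r\ge2$.

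The idea of studying the image of a homomorphism between general representations is Schofield's \cite{S92}; see also \cite{CB2}. We replace his dimension count by a deformation of the quotient by that image, which can be done within a filtered type and over any infinite field. Over finite fields we use Langton's semistable reduction \cite{La} and a counting version of the estimates in \cite{CB2}; both methods are used for quivers in \cite{BDF}. The quiver in Section \ref{sec:LR} is that of Derksen and Weyman \cite{DW}.

\section{Basic definitions}

Throughout, $\Lambda$ is a basic finite dimensional hereditary $K$-algebra and modules are finite dimensional. Let $S_i$ be the simple modules, $P_i$ their projective covers and $F_i=\End(P_i)$. The $i$-th coordinate of $\undim M$ is $\dim_{F_i}\Hom(P_i,M)$, and
\[
\brk{\undim M,\undim N}=\dim_K\Hom(M,N)-\dim_K\Ext^1(M,N).
\]
The vectors $\undim P_i$ form a basis of $\ZZ^n$. Hence a projective module is determined by its dimension vector, and every $\alpha\in\ZZ^n$ is the dimension vector of a presentation.

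\subsection{Presentations}

For a presentation $f$ of dimension $\alpha$, let $h(f,M)$ and $e(f,M)$ be the dimensions of the kernel and cokernel of $f_M^*$. For every submodule $M'\subseteq M$ we have
\begin{equation}\label{eq:he}
h(f,M)-e(f,M)=\brk{\alpha,\undim M},\qquad \brk{\alpha,\undim M'}\le h(f,M')\le h(f,M).
\end{equation}
The snake lemma relates the kernels and cokernels of $f^*_{M'}$, $f^*_M$, $f^*_{M/M'}$ in a six term exact sequence. Since $\ker f$ is a direct summand of $P^-$,
\begin{equation}\label{eq:split}
e(f,M)=\dim_K\Ext^1(\coker f,M)+\dim_K\Hom(\ker f,M).
\end{equation}
Following \cite{King}, $M$ is \emph{$\alpha$-semistable} if $\brk{\alpha,\undim M}=0$ and $\brk{\alpha,\undim M'}\le0$ for all $M'\subseteq M$. By \eqref{eq:he}, this holds when $f$ is orthogonal to $M$.

\subsection{Filtered modules}

A \emph{type} is a sequence $\bb=(\beta^1,\dots,\beta^r)$ in $\NN^n$; zero terms are allowed. We write $\beta=\sum\beta^k$, and similarly $\gamma,\delta$ for the sums of types $\bg,\bd$. Types are added and compared coordinatewise. A submodule $I$ of a filtered module $M$ is filtered by $I\cap M^k$, and $M/I$ by the images of the $M^k$. Their types add up to the type of $M$. We write $\Hom_\fil$ for filtration preserving maps.

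Every module of dimension $\beta$ is a quotient of $P(\beta)=\bigoplus P_i^{\beta_i}$. The kernel is the projective module $Q(\beta)$ of dimension $\undim P(\beta)-\beta$. Put $P(\bb)=\bigoplus_kP(\beta^k)$ and $Q(\bb)=\bigoplus_kQ(\beta^k)$, filtered by partial sums, and let
\[
R(\bb)=\Hom_\fil(Q(\bb),P(\bb)).
\]
This is a vector space of block triangular matrices. Let $U(\bb)\subseteq R(\bb)$ be the nonempty Zariski open set on which all diagonal blocks are injective. For $g\in U(\bb)$, the module $M_g=\coker g$ is filtered of type $\bb$. By the horseshoe lemma, every filtered module of type $\bb$ is isomorphic to some $M_g$.

\begin{lem}\label{lem:horseshoe}
Let $M$ have type $\bb$, let $I\subseteq M$ have type $\bg$, and put $\bd=\bb-\bg$. There is an affine map $\iota:R(\bd)\to R(\bb)$ taking $U(\bd)$ into $U(\bb)$ such that:
\begin{enumerate}
\item for every $g\in U(\bd)$, the module $M_{\iota(g)}$ contains $I$, with quotient $M_g$;
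\item $M\cong M_{\iota(g'')}$ for some $g''\in U(\bd)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $I=M_{g'}$ and $M/I=M_{g''}$, with projections $\pi':P(\bg)\to I$ and $\pi'':P(\bd)\to M/I$. Each map $M^k\to(M/I)^k$ is onto, so $\pi''$ lifts to $s\in\Hom_\fil(P(\bd),M)$. Then $sg''$ takes $Q(\delta^k)$ into $I\cap M^k$. Hence $sg''=-\pi'c$ for some $c\in\Hom_\fil(Q(\bd),P(\bg))$. Identify $P(\bb)=P(\bg)\oplus P(\bd)$ and $Q(\bb)=Q(\bg)\oplus Q(\bd)$, and put
\[
\iota(g)=\begin{bmatrix}g'&c\\0&g\end{bmatrix}.
\]
Then (1) is clear. The map $(\pi',s)$ induces $M_{\iota(g'')}\to M$, which is onto on each step of the filtration. It is an isomorphism by dimension.
\end{proof}

For $f:P^-\to P^+$ and $g\in U(\bb)$, the cokernel of $f^*_{M_g}$ is also the cokernel of
\begin{equation}\label{eq:Psi}
\begin{gathered}
\Psi(f,g):\Hom(P^+,P(\bb))\oplus\Hom(P^-,Q(\bb))\to\Hom(P^-,P(\bb)),\\ (a,b)\mapsto af+gb.
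\end{gathered}
\end{equation}
The entries of $\Psi(f,g)$ are linear in $(f,g)$. In particular $e(f,M_g)$ and $h(f,M_g)$ are upper semicontinuous in $(f,g)$. When $K$ is infinite, we use freely that finitely many nonempty open subsets of a $K$-vector space have a common point.

\subsection{Extension of the field}

Let $L=K(x_1,\dots,x_d)$ be a rational function field. Each $F_i\otimes_KL$ is a localization of the domain $F_i[x_1,\dots,x_d]$ and is finite dimensional over $L$, so it is a division algebra. It follows that $\Lambda_L=\Lambda\otimes_KL$ has radical $(\operatorname{rad}\Lambda)\otimes_KL$, which is projective. Thus $\Lambda_L$ is hereditary, with simple modules $S_i\otimes_KL$ and the same Euler form. For $\Lambda_L$-modules, $h$ and $e$ denote dimensions over $L$.

\section{Generic filtered modules}

\subsection{Generic subvectors}

\begin{defn}\label{def:generic}
Let $b_1,\dots,b_d$ be a basis of $R(\bb)$, let $L=K(x_1,\dots,x_d)$, and put $g(x)=\sum x_jb_j$. The \emph{generic filtered module} of type $\bb$ is the $\Lambda_L$-module $G_\bb=M_{g(x)}$. We write $\gamma\subseteq\bb$ if $G_\bb$ has a submodule of dimension $\gamma$. For $\alpha\in\RR^n$ put
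\[
h_\bb(\alpha)=\max_{\gamma\subseteq\bb}\brk{\alpha,\gamma}.
\]
\end{defn}

\begin{lem}\label{lem:special}
Let $K$ be any field.
\begin{enumerate}
\item[(a)] If $L$ is a rational function field over $K$, then the submodules of $M$ and of $M\otimes_KL$ have the same dimension vectors. Hence the relation $\gamma\subseteq\bb$ is the same for $\Lambda$ and $\Lambda_L$.
\item[(b)] If $\gamma\subseteq\bb$, every filtered module of type $\bb$ has a submodule of dimension $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L=K(x_1,\dots,x_d)$ and $a\in K^d$. The lexicographic order of vanishing in the $x_j-a_j$ gives a valuation ring $V\subseteq L$ with residue field $K$, in which $x_j$ has residue $a_j$. Let $\cM$ be a $\Lambda\otimes_KV$-module, free of finite rank over $V$, and let $N$ be a submodule of $\cM\otimes_VL$. Then $\cM/(\cM\cap N)$ is finitely generated and torsion free over $V$, hence free. So the reduction of $\cM\cap N$ is a submodule of the reduction of $\cM$, with the same dimension vector as $N$.

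For the first claim of (a), take $\cM=M\otimes_KV$. The second claim is the first one applied to $G_\bb$. For (b), write the given module as $M_{g(a)}$ and let $\cM$ be the cokernel of $g(x)$ over $V$. It is free over $V$ because $g(a)$ is injective.
\end{proof}

\subsection{Generic Hom theorem}

In this subsection $K$ is infinite.

\begin{thm}[Generic Hom Theorem]\label{thm:hom}
Let $P^-,P^+$ be projective modules with $\undim P^+-\undim P^-=\alpha$. Then
\[
\min\{h(f,M)\,:\,f\in\Hom(P^-,P^+),\ M\text{ filtered of type }\bb\}=h_\bb(\alpha).
\]
Moreover, there are $f$ and a submodule $G'\subseteq G_\bb$ with $e(f,G')=0=h(f,G_\bb/G')$.
\end{thm}

Fix $P^-,P^+$. For a type $\bd$, let $e(\bd)$ be the minimum of $e(f,M)$ over all $f:P^-\to P^+$ and all $M$ of type $\bd$. Call $(f,M)$ \emph{minimal} if it attains this minimum. By \eqref{eq:Psi}, $e(\bd)$ is the generic corank of a matrix of linear forms, so it does not change when $K$ is replaced by a rational function field over $K$.

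\begin{lem}\label{lem:first}
Let $(f,M)$ be minimal, let $\varphi:P^+\to M$ satisfy $\varphi f=0$, and let $I=\im\varphi$. Then $e(f,M/I)=e(f,M)$.
\end{lem}

\begin{proof}
Take $u:P^-\to P^+$ and put $A=f_M^*$, $B=u_M^*$. By minimality, $A+tB$ has rank at most that of $A$ for all $t\in K$. We claim that $B\varphi\in\im A$. If not, choose $v_i$ so that the $Av_i$ form a basis of $\im A$. The vectors $(A+tB)v_i$ and $B\varphi$ are linearly independent for $t=0$, hence for some $t\ne0$. All of them lie in the image of $A+tB$, since $(A+tB)\varphi=tB\varphi$. This contradicts the bound on the rank.

Thus $\varphi u\in\im f_M^*$ for all $u$. Since $P^-$ is projective, every map $P^-\to I$ has the form $\varphi u$. So $\Hom(P^-,I)\subseteq\im f_M^*$, and $f_M^*$ and $f_{M/I}^*$ have the same cokernel.
\end{proof}

Call $f$ \emph{good} if, for each of the finitely many types $\bd\le\bb$, it belongs to a minimal pair $(f,M)$ with $M$ of type $\bd$. Each of these conditions holds on a nonempty open set, so good presentations exist.

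\begin{lem}\label{lem:second}
Let $f$ be good and let $(f,M)$ be minimal, with $M$ of type at most $\bb$. Then $M$ has a submodule $M'$ with $e(f,M')=0=h(f,M/M')$.
\end{lem}

\begin{proof}
We use induction on $\dim M$. If $h(f,M)=0$, take $M'=0$. Otherwise choose $\varphi\neq0$ with $\varphi f=0$, and let $I=\im\varphi$. Let $\bd$ be the type of $M/I$.

We claim that $(f,M/I)$ is minimal. Let $\iota$ be as in Lemma \ref{lem:horseshoe}. The set of $g\in U(\bd)$ for which $(f,M_{\iota(g)})$ is minimal is open, and it is nonempty because $(f,M)$ is minimal. The set of $g$ for which $(f,M_g)$ is minimal is open, and it is nonempty because $f$ is good. Choose $g$ in both. The same map $\varphi:P^+\to I$ can be regarded as a map into $M_{\iota(g)}$. Applying Lemma \ref{lem:first} to $M_{\iota(g)}$ and to $M$ gives
\[
e(\bd)=e(f,M_g)=e(f,M_{\iota(g)})=e(f,M)=e(f,M/I).
\]
This proves the claim.

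By induction there is $I\subseteq M'\subseteq M$ with $e(f,M'/I)=0=h(f,M/M')$. The six term sequence for $M'/I\subseteq M/I$ gives $e(f,M/M')=e(f,M/I)=e(f,M)$. The sequence for $M'\subseteq M$ then gives $e(f,M')=e(f,M)-e(f,M/M')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
By Lemma \ref{lem:special}(b) and \eqref{eq:he}, we have $h(f,M)\ge h_\bb(\alpha)$ for all $f$ and all $M$ of type $\bb$. Now let $f$ be good. It remains good over the field of definition $L$ of $G_\bb$. The number $e(f,G_\bb)$ is the generic corank of $\Psi(f,g)$ as $g$ varies, which is $e(\bb)$. So $(f,G_\bb)$ is minimal, and Lemma \ref{lem:second}, applied over $L$, provides $G'$. The minimum in the theorem is therefore
\[
e(\bb)+\brk{\alpha,\beta}=h(f,G_\bb)=h(f,G')=\brk{\alpha,\undim G'}\le h_\bb(\alpha).\qedhere
\]
\end{proof}

\section{Virtual stability theorem}\label{sec:vst}

\subsection{Statement of the theorem}

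For a module $M$, let $D_\ZZ(M)$ be the set of dimension vectors of presentations orthogonal to $M$. Taking direct sums shows that it is closed under addition. Let $D_\ZZ(\bb)$ be the union of the $D_\ZZ(M)$ over all filtered modules of type $\bb$, and put
\[
D^{ss}(\bb)=\{x\in\RR^n:\brk{x,\beta}=0,\ h_\bb(x)=0\},\qquad D^{ss}_\ZZ(\bb)=D^{ss}(\bb)\cap\ZZ^n.
\]
When $r=1$ we write $\beta$ in place of $\bb$.

\begin{thm}[Virtual Stability Theorem]\label{thm:main}
Let $K$ be any field, $\bb$ any type and $\alpha\in\ZZ^n$. Consider the following conditions.
\begin{enumerate}
\item Some presentation of dimension $\alpha$ is orthogonal to a filtered module of type $\bb$.
\item $\brk{\alpha,\beta}=0$ and $\brk{\alpha,\gamma}\le0$ for all $\gamma\subseteq\bb$.
\item Some filtered module of type $\bb$ is $\alpha$-semistable.
\item There is a filtered module $M$ of type $\bb$ with $m\alpha\in D_\ZZ(M)$ for all large $m$.
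\end{enumerate}
Then:
\begin{enumerate}
\item[(a)] Conditions \emph{(2), (3), (4)} are equivalent, and they follow from \emph{(1)}.
\item[(b)] There is a constant $c$, depending only on the Euler form and $\beta$, such that whenever $|K|>c$ there is a filtered module $M_\bb$ of type $\bb$ with $D_\ZZ(M_\bb)=D^{ss}_\ZZ(\bb)$. In this case all four conditions are equivalent.
\item[(c)] For every finite field there are $\Lambda,\bb,\alpha$ satisfying \emph{(2)} but not \emph{(1)}.
\end{enumerate}
\end{thm}

In particular, over every field the convex hull of $D_\ZZ(\bb)$ is the rational polyhedral cone $D^{ss}(\bb)$.

Each of (1) and (4) implies (3), by \eqref{eq:he}, and (3) implies (2), by Lemma \ref{lem:special}(b). In Subsection \ref{ss:large} we prove (b), which also gives (a) for infinite fields. We prove (a) for finite fields in Subsection \ref{ss:finite}, and (c) in Subsection \ref{ss:eg}.

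\subsection{Large fields}\label{ss:large}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The hyperplanes $\brk{x,\gamma-\gamma'}=0$, for distinct $\gamma,\gamma'$ between $0$ and $\beta$, cut $\RR^n$ into finitely many closed rational polyhedral cones. The function $h_\bb$ is linear on each of them. By Gordan's lemma there is a finite set $A\subset\ZZ^n$ containing monoid generators for the lattice points of each cone. It can be chosen in terms of the Euler form and $\beta$ alone.

For each $\alpha\in A$, choose a space of presentations $f_\alpha$ of dimension $\alpha$. By Theorem \ref{thm:hom} over $K(t)$ and Lemma \ref{lem:special}(a), the generic corank of $\Psi(f_\alpha,g)$ is $h_\bb(\alpha)-\brk{\alpha,\beta}$. Choose a minor of largest size which is nonzero as a polynomial. Choose also a nonzero maximal minor of each diagonal block of $g$. The product of all these minors is a nonzero polynomial over $K$ in $g$ and the $f_\alpha$. Its degree is bounded by a number $c$ depending only on the Euler form and $\beta$, since these determine the sizes of the matrices $\Psi$ and $g$.

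If $|K|>c$, this polynomial is nonzero at some $K$-point. At that point $g\in U(\bb)$, and $M_\bb=M_g$ satisfies $h(f_\alpha,M_\bb)=h_\bb(\alpha)$ for all $\alpha\in A$. Any $\alpha\in\ZZ^n$ is a sum of elements of $A$ lying in one cone. The corresponding direct sum $f$ has dimension $\alpha$, and $h(f,M_\bb)=h_\bb(\alpha)$. If $\alpha\in D^{ss}_\ZZ(\bb)$, then $h(f,M_\bb)=e(f,M_\bb)=0$. So $D^{ss}_\ZZ(\bb)\subseteq D_\ZZ(M_\bb)$, and the other inclusion is $(1)\Rightarrow(2)$.
\end{proof}

\subsection{Extension to finite fields}\label{ss:finite}

The next two lemmas prove $(2)\Rightarrow(3)\Rightarrow(4)$ for finite $K$, and so complete the proof of Theorem \ref{thm:main}(a).

\begin{lem}\label{lem:langton}
If $\alpha\in D_\ZZ^{ss}(\bb)$, then some filtered $\Lambda$-module of type $\bb$ is $\alpha$-semistable.
\end{lem}

\begin{proof}
Over $K(t)$ there are a presentation $f$ of dimension $\alpha$ and a filtered module $M$ of type $\bb$ which are orthogonal. After scaling, $f$ is defined over $\cO=K[t]_{(t)}$. For a $\Lambda$-stable $\cO$-lattice $\cM\subset M$, the map $f^*_\cM$ is injective and its cokernel has finite length $\ell(\cM)$. Choose $\cM$ with $\ell(\cM)$ minimal.

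The saturated sublattices $\cM\cap M^k$ give $M_0=\cM/t\cM$ a filtration of type $\bb$. Let $M'\subseteq M_0$ be a submodule, and let $\cM'$ be its preimage in $\cM$. The snake lemma for $0\to\cM'\to\cM\to M_0/M'\to0$ gives
\[
\ell(\cM')=\ell(\cM)+\brk{\alpha,\undim M_0/M'}=\ell(\cM)-\brk{\alpha,\undim M'}.
\]
By minimality, $\brk{\alpha,\undim M'}\le0$.
\end{proof}

\begin{lem}\label{lem:count}
If $K$ is finite and $M$ is $\alpha$-semistable, then $m\alpha\in D_\ZZ(M)$ for all large $m$.
\end{lem}

\begin{proof}
Let $d=\dim_KM$. Let $K'/K$ be an extension of degree $s$, with $q'=|K'|>2d+1$ elements, and write $X'=X\otimes_KK'$ for any $\Lambda$-module $X$. Fix $P^\pm$ with $\undim P^+-\undim P^-=\alpha$. For a module $N$ over $\Lambda'=\Lambda\otimes_KK'$, put
\[
\theta(N)=\dim_{K'}\Hom_{\Lambda'}((P^+)',N)-\dim_{K'}\Hom_{\Lambda'}((P^-)',N)=\tfrac1s\brk{\alpha,\undim N|_\Lambda}.
\]
Since $M'|_\Lambda\cong M^s$ is $\alpha$-semistable, $\theta(M')=0$ and $\theta\le0$ on submodules of $M'$. Choose a maximal chain of submodules of $M'$ on which $\theta$ vanishes. It has at most $d$ subquotients $N$. Each has $\theta(N)=0$, and $\theta(I)\le-1$ for $0\ne I\subsetneq N$.

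Let $l\ge d^2$, put $P^\pm_l=((P^\pm)')^l$, and choose $f:P_l^-\to P_l^+$ uniformly at random. If $\varphi:P_l^+\to N$ has image $I$, then $\varphi f$ is uniformly distributed in $\Hom(P_l^-,I)$. There are at most $(q')^{d^2}$ subspaces of $N$. So the expected number of $\varphi\ne0$ with $\varphi f=0$ is at most
\[
\sum_{0\ne I\subseteq N}\frac{|\Hom(P_l^+,I)|}{|\Hom(P_l^-,I)|}=\sum_{0\neq I\subseteq N}(q')^{l\theta(I)}\le1+(q')^{d^2-l}\le2.
\]
If there is one such $\varphi$, there are at least $q'-1$. Thus $f_N^*$ fails to be an isomorphism with probability at most $2/(q'-1)$. Since $2d/(q'-1)<1$, some $f$ is orthogonal to all the subquotients, and hence to $M'$.

We have $M'\cong\Hom_K(K',M)$ as $\Lambda'$-modules, so $\Hom_{\Lambda'}(X,M')\cong\Hom_\Lambda(X|_\Lambda,M)$ naturally in $X$. Therefore $f|_\Lambda$ is orthogonal to $M$. It has dimension $ls\alpha$. The set of $m$ with $m\alpha\in D_\ZZ(M)$ is thus closed under addition and contains $ls$ for all large $l$ and $s$. It contains two coprime numbers, so it contains all large integers.
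\end{proof}

\subsection{Examples}\label{ss:eg}

Let $K=\FF_q$. Consider the quiver with vertices $0,1,\dots,q+2$ and one arrow $i\to0$ for each $i\ge1$. Let $e_i$ be the unit vectors and $\delta=2e_0+\sum_{i\ge1}e_i$. A module $X$ of dimension $\delta$ is a list of $q+2$ vectors $v_i\in K^2$. Since $K^2$ contains only $q+1$ lines, two of these vectors are linearly dependent.

\begin{eg}[Proof of Theorem \ref{thm:main}(c)]
For $1\le i<j$, put $\beta_{ij}=e_0+\sum_{k\ne0,i,j}e_k$. Let $N_{ij}$ be the module of dimension $\beta_{ij}$ in which all arrows within the support are nonzero. Then $\brk{\delta,\beta_{ij}}=0$, and $\Hom(X,N_{ij})$ is the space of linear forms on $K^2$ vanishing on $v_i$ and $v_j$. Let $\bb$ list all the $\beta_{ij}$, in any order, and let $\alpha=\delta$. Over $K(t)$ we can take the $v_i$ pairwise independent, and then a projective resolution of $X$ is orthogonal to $\bigoplus N_{ij}$. So (2) holds.

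Suppose that, over $K$, a presentation $f$ of dimension $\delta$ is orthogonal to a filtered module $M$ of type $\bb$. Since $M$ is sincere, $f$ is injective by \eqref{eq:split}, and $X=\coker f$ has dimension $\delta$. We have $h(f,M^k)=0=\brk{\delta,\undim M^k}$ for all $k$. So $f$ is orthogonal to every $M^k$, and hence to every $M^k/M^{k-1}$. These subquotients contain no $S_l$ with $l\ge1$, because $\brk{\delta,e_l}=1$. So they are the modules $N_{ij}$. This forces the $v_i$ to be pairwise independent, which is impossible.
\end{eg}

\begin{eg}\label{eg:single}
Now take $r=1$ and $\beta=\delta$. The presentation $P_0\to P_i\oplus P_j$ given by the two arrows has dimension $\alpha_{ij}=e_0+e_i+e_j$. It is orthogonal to $X$ exactly when $v_i,v_j$ are independent, so every $\alpha_{ij}$ lies in $D^{ss}_\ZZ(\delta)$. If $v_i,v_j$ are dependent, then $X$ has a submodule of dimension $\alpha_{ij}$, and $\brk{\alpha_{ij},\alpha_{ij}}=1$. Thus no module $X$ of dimension $\delta$ over $\FF_q$ has $D_\ZZ(X)=D^{ss}_\ZZ(\delta)$.
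\end{eg}

\subsection{Rigid modules}

We now recover \cite[Theorem 3.1.1]{IOTW}, which is the indecomposable case of the next corollary. Let $D=\Hom_K(-,K)$. The Euler form of $\Lambda^{op}$ is the transpose of that of $\Lambda$, since $\Ext^i(X,N)\cong\Ext^i(DN,DX)$.

\begin{cor}\label{cor:rigid}
Let $K$ be any field and let $M$ be a module of dimension $\beta$ with $\Ext^1(M,M)=0$. Then $D_\ZZ(M)=D^{ss}_\ZZ(\beta)$. This set consists of all $\alpha$ with $\brk{\alpha,\beta}=0$ and $\brk{\alpha,\undim M'}\le0$ for every exceptional submodule $M'\subseteq M$.
\end{cor}

\begin{proof}
Elements of $D_\ZZ(M)$ satisfy the stated conditions. Suppose $\alpha$ satisfies them. Let $M'$ be minimal among the submodules maximizing $\brk{\alpha,\undim M'}$. Then $\brk{\alpha,\cdot}$ is positive on nonzero quotients of $M'$ and nonpositive on submodules of $M/M'$. So $\Hom(M',M/M')=0$. Also $\Ext^1(M',M)=0$, being a quotient of $\Ext^1(M,M)$. Hence $\Ext^1(M',M')=0$, and the indecomposable summands of $M'$ are exceptional by the Happel--Ringel lemma \cite{HR}. It follows that the maximum is $0$. So $M$ is $\alpha$-semistable and $\alpha\in D^{ss}_\ZZ(\beta)$.

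Now let $\alpha\in D^{ss}_\ZZ(\beta)$. Over $K(t)$, choose $f$ of dimension $\alpha$ orthogonal to a module $N$ of dimension $\beta$. Write $\ker f\cong P\otimes_KK(t)$ with $P$ projective, and let $\xi=\undim\coker f$. By \eqref{eq:split}, $\brk{\undim P,\beta}=0$, and a projective resolution of $DN$ is orthogonal to $D\coker f$. Theorem \ref{thm:main}(a) for $\Lambda^{op}$, with Lemma \ref{lem:special}(a), gives a $\Lambda$-module $X$ of dimension $\xi$ such that $\brk{\undim J,\beta}\le0$ for all quotients $J$ of $X$.

Let $J$ be the image of the map $X\to M^k$ given by a basis of $\Hom(X,M)$. Then $\Ext^1(J,M)=0$, being a quotient of $\Ext^1(M^k,M)$, and $\Hom(J,M)=\Hom(X,M)$. So $\dim\Hom(X,M)=\brk{\undim J,\beta}\le0$. As $\brk{\xi,\beta}=0$, the direct sum of $P\to0$ and a projective resolution of $X$ is orthogonal to $M$. It has dimension $\alpha$.
\end{proof}

\subsection{Arbitrary semi-invariants}

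For $r=1$ the same domain is obtained from all semi-invariants, determinantal or not. For an automorphism $a$ of a projective module $P$, let $\chi_\beta(a)=\prod_i\det_K(\Hom(a,S_i))^{\beta_i}$. As in \cite{IOTW}, a polynomial $\sigma$ on $\Hom(P^-,P^+)$ is a \emph{semi-invariant of det-weight $\beta$} if $\sigma(afb)=\chi_\beta(a)\chi_\beta(b)\sigma(f)$ for all automorphisms $a$ of $P^+$ and $b$ of $P^-$. An example is $\sigma_M(f)=\det f_M^*$, where $\undim M=\beta$ and $\brk{\undim f,\beta}=0$.

\begin{prop}
Let $K$ be infinite, $\alpha\in\ZZ^n$ and $\beta\in\NN^n$. Then $\alpha\in D^{ss}_\ZZ(\beta)$ if and only if every space $\Hom(P^-,P^+)$ of presentations of dimension $\alpha$ has a nonzero semi-invariant of det-weight $\beta$.
\end{prop}

\begin{proof}
If $\alpha\in D^{ss}_\ZZ(\beta)$, Theorem \ref{thm:hom} provides a nonzero $\sigma_M$. Conversely, suppose the semi-invariants exist. Scalar automorphisms show that $\brk{\alpha,\beta}=0$. Assume that $\alpha\notin D^{ss}_\ZZ(\beta)$.

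Fix $P^\pm$, let $T=\Lambda^{\dim_KP^+}$, and let $\sigma\ne0$ be a semi-invariant of det-weight $\beta$ on $\Hom(P^-\oplus T,P^+\oplus T)$. The maps whose component $T\to T$ is invertible are dense, and each is equivalent under automorphisms to some $f\oplus1_T$. So $\sigma(f\oplus1_T)\ne0$ for some $f$. Let $X=\coker f$ and $P=\ker f$.

Apply Theorem \ref{thm:hom} to $\Lambda^{op}$, with presentations in $\Hom(Q(\beta),P(\beta))$ and modules of dimension $\undim X$. The minimum is attained at an injective presentation. Together with Lemma \ref{lem:special}(b), this gives $\Lambda$-modules $X_1,N$ of dimensions $\undim X,\beta$ and a submodule $X'\subseteq X$ with
\[
\dim\Ext^1(X_1,N)=-\brk{\undim X',\beta}.
\]
The direct sum of $P\to0$ and a projective resolution of $X_1$ has dimension $\alpha$, so it is not orthogonal to $N$. By \eqref{eq:split}, $\brk{\undim X'-\undim P,\beta}<0$.

Choose $u:T\to P^+$ whose image in $X$ is $X'$, and put $F=\left[\begin{smallmatrix}f&u\\0&1\end{smallmatrix}\right]$. Then $\sigma(F)\neq0$. The submodule $T'=F^{-1}(T)$ is a direct summand of $P^-\oplus T$, because the quotient embeds in $P^+$. The map $F:T'\to T$ has kernel $P$ and cokernel $X'$. Let $a_t$ act by $t$ on $T$ and by $1$ on $P^+$. Let $b_t$ act by $t^{-1}$ on $T'$ and by $1$ on a complement. Then $a_tFb_t$ is polynomial in $t$, whereas
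\[
\sigma(a_tFb_t)=t^{\brk{\undim X'-\undim P,\beta}}\sigma(F)
\]
has a pole at $t=0$. This is a contradiction.
\end{proof}

\section{Dependence on the Euler form}\label{sec:euler}

By Lemma \ref{lem:special}(a), we may assume in this section that $K$ is infinite.

\subsection{Filtered extensions}

Filtered modules of a fixed length $r$ form an exact category, in which a sequence is exact if it is exact on each step of the filtration. A filtered module with projective subquotients is projective in this category. So $0\to Q(\bg)\to P(\bg)\to M_g\to0$ is a projective resolution. Write $\Ext^1_\fil$ for the extension groups; compare \cite{Wolf}, \cite{Fei2}. For $N',N''$ of types $\bg,\bd$, this resolution gives
\begin{equation}\label{eq:chi}
\dim\Hom_\fil(N',N'')-\dim\Ext^1_\fil(N',N'')=\chi(\bg,\bd):=\sum_{l\le k}\brk{\gamma^k,\delta^l}.
\end{equation}

\begin{lem}\label{lem:derive}
Every submodule $G'\subseteq G_\bb$ satisfies $\Ext^1_\fil(G',G_\bb/G')=0$.
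\end{lem}

\begin{proof}
We work over $L=K(x_1,\dots,x_d)$. Let $\pi:P(\bb)\to G''=G_\bb/G'$ be the projection, and let $T=\ker\pi$. The subquotients of $T$ embed in those of $P(\bb)$, so
\[
0\to Q(\bb)\xrightarrow{g(x)}T\to G'\to0
\]
is a projective resolution. We must show that every element of $\Hom_\fil(Q(\bb),G'')$ factors through $g(x)$ by a filtration preserving map. This space is spanned over $L$ by the maps $\pi b_j$.

The derivation $\partial_j=\partial/\partial x_j$ acts on $P(\bb)$ through the coefficient field. It commutes with $\Lambda$ and preserves the filtration. Since $\pi$ vanishes on $T$, the restriction of $\pi\partial_j$ to $T$ is $L$-linear. Finally $\pi\partial_j\circ g(x)=\pi b_j$, as one checks on elements of $Q(\bb)$ defined over $K$.
\end{proof}

\begin{lem}\label{lem:dense}
If $\Ext^1_\fil(N',N'')=0$ for some $N',N''$ of types $\bg,\bd$, then $h_{\bg+\bd}(\alpha)\ge\brk{\alpha,\gamma}$ for all $\alpha\in\ZZ^n$.
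\end{lem}

\begin{proof}
Write $N'=M_{g'}$, $N''=M_{g''}$ and $\bb=\bg+\bd$. Consider the polynomial map
\[
(a,b,z)\mapsto(1+a)z(1+b)\in R(\bb).
\]
Here $a\in\Hom_\fil(P(\bg),P(\bd))$, $b\in\Hom_\fil(Q(\bg),Q(\bd))$, and $z\in R(\bb)$ has zero component $Q(\bg)\to P(\bd)$. The differential at $(0,0,g'\oplus g'')$ is $(a,b,z)\mapsto z+ag'+g''b$. Its cokernel is $\Ext^1_\fil(N',N'')=0$.

A polynomial map with surjective differential at a point takes nonempty open sets to dense sets. Indeed, the lowest order term of a polynomial vanishing on the image would vanish on the image of the differential. Restricting to those $z$ with diagonal blocks in $U(\bg)$ and $U(\bd)$, we see that $M_g$ has a submodule of dimension $\gamma$ for a dense set of $g\in U(\bb)$. By Theorem \ref{thm:hom}, one of these has $h(f,M_g)=h_\bb(\alpha)$ for some $f$ of dimension $\alpha$. Now apply \eqref{eq:he}.
\end{proof}

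\begin{rem}
For $r=1$, these lemmas show that $h_\beta(\alpha)$ is the maximum of $\brk{\alpha,\gamma}$ over all $\gamma$ such that $\Ext^1(N',N'')=0$ for some modules of dimensions $\gamma$ and $\beta-\gamma$. (The vanishing descends from $L$ to $K$ by \eqref{eq:Psi}.) So Theorem \ref{thm:hom} gives Schofield's formula \cite[Theorem 5.4]{S92} for every hereditary algebra over an infinite field.
\end{rem}

\subsection{The recursion}

Call $\alpha\in\ZZ^n$ \emph{regular} for $\bb$ if $\brk{\alpha,\gamma}\ne0$ for all nonzero $\gamma\in\NN^n$ with $\gamma\le\beta$. Call a decomposition $\bb=\bg+\bd$ into nonzero types \emph{admissible} if
\[
h_\bg(\alpha)=\brk{\alpha,\gamma},\qquad h_\bd(\alpha)=0,\qquad\chi(\bg,\bd)=0.
\]

\begin{thm}\label{thm:rec}
Let $\alpha$ be regular for $\bb$. If $\bb=\bg+\bd$ is admissible, then $h_\bb(\alpha)=\brk{\alpha,\gamma}$. If there is no admissible decomposition, then $h_\bb(\alpha)=\max(0,\brk{\alpha,\beta})$. Consequently $h_\bb$ and $D^{ss}(\bb)$ depend only on $\bb$ and the Euler form.
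\end{thm}

\begin{proof}
Let $\bb=\bg+\bd$ be admissible. By Theorem \ref{thm:hom} and \eqref{eq:he}, there are $N',N''$ of types $\bg,\bd$ such that $\brk{\alpha,\cdot}$ is at most $\brk{\alpha,\gamma}$ on submodules of $N'$ and at most $0$ on submodules of $N''$. Lemma \ref{lem:special}(b), applied to $N'\oplus N''$, gives $h_\bb(\alpha)\le\brk{\alpha,\gamma}$. The image $J$ of any map $N'\to N''$ has $\brk{\alpha,\undim J}=0$, so $J=0$ by regularity. Then \eqref{eq:chi} gives $\Ext^1_\fil(N',N'')=0$, and Lemma \ref{lem:dense} gives the opposite inequality.

Next take $G'\subseteq G_\bb$ as in Theorem \ref{thm:hom}, and let $\bg,\bd$ be the types of $G'$ and $G''=G_\bb/G'$. That theorem, applied over $L$, shows $h_\bg(\alpha)=\brk{\alpha,\gamma}=h_\bb(\alpha)$ and $h_\bd(\alpha)=0$. As before $\Hom(G',G'')=0$, so $\chi(\bg,\bd)=0$ by Lemma \ref{lem:derive}. If there is no admissible decomposition, then $\bg=0$ or $\bd=0$. So $h_\bb(\alpha)$ is $0$ or $\brk{\alpha,\beta}$, and it is always at least both.

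By induction on $\beta$, the Euler form determines $h_\bb$ on regular vectors. These span a dense set of rays, and $h_\bb$ is continuous and positively homogeneous.
\end{proof}

\section{Refined Littlewood--Richardson coefficients}\label{sec:LR}

\subsection{Definitions}

Let $V(\lambda)$ be the irreducible representation of $SL_d=SL_d(\CC)$ with highest weight vector $v_\lambda$. Let $w\in S_d$, with representative $\dot w\in SL_d$. The \emph{Kostant--Kumar module} is the submodule of $V(\lambda)\otimes V(\mu)$ generated by $v_\lambda\otimes\dot wv_\mu$, and $c_{\lambda\mu}^\nu(w)$ is the multiplicity of $V(\nu)$ in it \cite{KRV}. Let $\nu^*$ be the highest weight of $V(\nu)^*$. By complete reducibility, $c_{\lambda\mu}^\nu(w)>0$ if and only if there are an invariant trilinear form $\tau$ on $V(\lambda)\times V(\mu)\times V(\nu^*)$ and $g\in SL_d$ with
\begin{equation}\label{eq:tau}
\tau(v_\lambda,\dot wv_\mu,gv_{\nu^*})\ne0.
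\end{equation}

Let $\Lambda$ be the path algebra over $\CC$ of the quiver with three arms
\[
x^j_1\to x^j_2\to\dots\to x^j_{d-1}\to o\qquad(j=1,2,3).
\]
Let $\beta$ have value $i$ at $x_i^j$ and $d$ at $o$. A representation of dimension $\beta$ whose arrows are injective is, up to isomorphism, a triple of complete flags $F^1,F^2,F^3$ in $\CC^d$. Let $E_i=\CC^i$ be the standard flag. For $g_j\in SL_d$, let $M(g_1,g_2,g_3)$ be the representation in which the last arrow of arm $j$ is $g_j|_{\CC^{d-1}}$ and the other arrows are the standard inclusions. Its flags are $g_jE$.

We filter $M=M(1,\dot w,g)$ as follows. For $1\le k\le d$, let $M^k$ have the spaces
\[
E_k\text{ at }o,\qquad E_i\cap E_k\text{ at }x_i^1,\qquad \dot wE_i\cap E_k\text{ at }x_i^2,\qquad 0\text{ at }x^3_i,
\]
and let $M^{d+1}=M$. The type $\bb(w)$ of this filtration depends only on $w$.

Write $\lambda,\mu,\nu^*$ as $\sum_ia_i^j\omega_i$ for $j=1,2,3$ respectively, where $\omega_i$ are the fundamental weights. Then $\lambda+\mu-\nu$ is in the root lattice exactly when $\sum_{i,j}ia_i^j=bd$ for an integer $b$. In that case define $\alpha\in\ZZ^n$ by
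\[
\brk{\alpha,\gamma}=\sum_{i,j}a_i^j\gamma(x_i^j)-b\gamma(o).
\]
Note that $\brk{\alpha,\beta}=0$.

\subsection{Saturation}

\begin{thm}[Saturation Theorem]\label{thm:LR}
Let $w\in S_d$, and let $\lambda,\mu,\nu$ be dominant weights with $\lambda+\mu-\nu$ in the root lattice. The following are equivalent.
\begin{enumerate}
\item $c_{\lambda\mu}^\nu(w)>0$.
\item $c_{k\lambda,k\mu}^{k\nu}(w)>0$ for some $k\ge1$.
\item $\alpha\in D^{ss}_\ZZ(\bb(w))$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. Choose $\tau$ and $g$ satisfying \eqref{eq:tau} for $k\lambda,k\mu,k\nu$. Let $F^j$ be the flags of $M=M(1,\dot w,g)$. We realize the three representations in tensor products of exterior powers of $\CC^d$. Then $v=v_{k\lambda}\otimes\dot wv_{k\mu}\otimes gv_{k\nu^*}$ is a tensor product of generators of the lines $\bigwedge^iF_i^j$, with multiplicities $ka_i^j$. Its total degree is $kbd$, so $\tau(\rho v)=\det(\rho)^{kb}\tau(v)$ for all $\rho\in GL_d$.

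Let $M'\subseteq M$ be a subrepresentation, with space $W$ at $o$. Let $\rho_t$ act by $t$ on $W$ and by $1$ on a complement. Then $\rho_tv$ is a polynomial in $t$ divisible by $t^{km}$, where $m=\sum a_i^j\dim(F_i^j\cap W)$. Since $\tau(\rho_tv)=t^{kb\dim W}\tau(v)$ and $\tau(v)\ne0$, we get
\[
\brk{\alpha,\undim M'}\le m-b\dim W\le0.
\]
So $M$ is an $\alpha$-semistable filtered module of type $\bb(w)$, and Theorem \ref{thm:main} gives (3).

$(3)\Rightarrow(1)$. By Theorem \ref{thm:main}, there is a presentation $f$ of dimension $\alpha$ such that $f$ is orthogonal to $M_z$ for all $z$ in a nonempty open subset of $U(\bb(w))$. Consider also the conditions that all arrows of $M_z$ are injective and that its flags satisfy
\begin{equation}\label{eq:pos}
\dim(F^1_k\cap F^2_i)\le\dim(E_k\cap\dot wE_i)\quad\text{for all }i,k.
\end{equation}
These are upper bounds on $h(f',M_z)$ for finitely many fixed presentations $f'$, so they are open. They hold for $M(1,\dot w,1)$. Hence there is a filtered module $N$ of type $\bb(w)$ which satisfies them and is orthogonal to $f$.

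For $k\le d$, the space of $N^k$ at $o$ has dimension $k$ and contains $F^1_k$, so it equals $F_k^1$. It also contains a subspace of $F_i^2$ of dimension $\dim(E_k\cap\dot wE_i)$. So equality holds in \eqref{eq:pos}. By the Bruhat decomposition, $N\cong M(1,\dot w,g)$ for some $g\in SL_d$.

Define a regular function on $SL_d^3$ by
\[
\Phi(g_1,g_2,g_3)=\det f^*_{M(g_1,g_2,g_3)}.
\]
Then $\Phi(1,\dot w,g)\ne0$. A change of basis $(\rho_x)$ at the vertices multiplies $\det f_M^*$ by $\det(\rho_o)^b\prod\det(\rho_{x_i^j})^{-a_i^j}$. In particular $\Phi$ is invariant under the diagonal left action of $SL_d$. Let $u\in SL_d$ be upper triangular, with leading $i\times i$ blocks $u_i$. Replacing $g_j$ by $g_ju$ is the change of basis $\rho_{x_i^j}=u_i^{-1}$, so it multiplies $\Phi$ by $\prod_i\det(u_i)^{a_i^j}$. This is the character $\lambda$, $\mu$ or $\nu^*$ of $u$, according to $j$. By the Borel--Weil theorem,
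\[
\Phi(g_1,g_2,g_3)=\tau(g_1v_\lambda,g_2v_\mu,g_3v_{\nu^*})
\]
for a unique trilinear form $\tau$. This form is invariant and satisfies \eqref{eq:tau}.
\end{proof}

Since $\alpha$ depends linearly on $(\lambda,\mu,\nu)$, the triples with $c_{\lambda\mu}^\nu(w)>0$ are exactly the lattice points of a rational polyhedral cone, and Theorem \ref{thm:rec} determines this cone recursively.

\end{document}
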